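\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{A Comparison Lower Bound for Sparse Linear Programs\\ and Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that sparse linear programs cannot be solved with a linear number of comparisons. For every sufficiently large $N$ there is a fixed integer matrix $M$ with at most $N$ nonzero entries, at most three per row, such that deciding whether $Mv\le x$ has a solution requires $\Omega(N\log N)$ sign tests on the real input $x$. The bound holds for randomized algorithms, with unlimited preprocessing of $M$, and with tests of polynomials of degree up to $N^{1-\varepsilon}$. The hard systems are the Bellman inequalities of almost any discounted Markov decision process with two actions per state and two successors per action. Both answers have certificates of linear size, so counting outputs, faces or connected components gives only a linear bound. Our proof recovers a hidden ordering from the tests along a root-to-leaf path. We also give a matching zero-error algorithm. For every fixed discount factor, the randomized comparison complexity of solving such processes on $n$ states is therefore $\Theta(n\log n)$.
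\end{abstract}

\section{Introduction}
Suppose that a decision process offers two actions in each of its $n$ states and never returns to an earlier state. Backward induction finds an optimal policy with one comparison per state. If the process has cycles, there are still only $2^n$ policies, and $n$ comparisons still suffice to check a proposed optimum. The same is true, up to constants, of the bases of any linear program with $O(n)$ variables and inequalities. Do $O(n)$ comparisons also suffice to solve such a program?

\paragraph{Model.}
Fix a real matrix $M$. The input is a vector $x$, and the task is to decide whether $Mv\le x$ has a solution. A \emph{decision tree of degree $D$} asks at each node whether some nonzero polynomial in $x$ of degree at most $D$ is negative, zero or positive. The tree may depend arbitrarily on $M$, its coefficients may be any reals, and only the tests are charged. Degree one gives linear decision trees, which include all algorithms that add, scale and compare the inputs. A randomized tree is a probability distribution on trees.

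A discounted Markov decision process has $n$ states and $m$ actions. Action $a$ is available in state $s(a)$, costs $c_a$, and draws the next state from a probability vector $P_a$. The transitions and the discount factor $\gamma\in(0,1)$ are fixed, and the costs are the input. We use the following standard facts~\cite[Chapter~6]{puterman}. The optimal cost vector $v^*$ is the unique solution of
\[
 v_s=\min_{a:\,s(a)=s}\,(c_a+\gamma P_av).
\]
A policy, which chooses one action per state, is optimal exactly when its actions attain these minima. The vector $v^*$ is also the coordinatewise largest solution of the $m$ action inequalities in
\begin{equation}\label{eq:bellman}
 v_{s(a)}-\gamma P_av\le c_a\quad\text{for every action }a,
 \qquad\qquad -v_1\le c_0 .
\end{equation}
We call \eqref{eq:bellman} the \emph{Bellman system}. It is feasible exactly when $v_1^*\ge-c_0$. In a \emph{coin-flip process} every state has two actions, and every action moves to one of two listed states with probability $1/2$ each. Its Bellman system has $n$ variables and $2n+1$ inequalities, each involving at most three variables.

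\paragraph{Results.}
Fix $\gamma$. Let $C(n)$ be the maximum, over coin-flip processes on $n$ states, of the worst-case expected number of linear tests needed to find an optimal policy with error at most $1/3$. We prove
\[
 C(n)=\Theta(n\log n).
\]
The lower bound holds for almost every coin-flip process, for the one-bit feasibility question, for tests of degree $n^{1-\varepsilon}$, and for algorithms whose advantage over guessing is exponentially small (Theorem~\ref{thm:lower}). It gives an $\Omega(N\log N)$ bound for linear programs with $N$ nonzero coefficients (Corollary~\ref{cor:lp}). The upper bound holds for every discounted process and has zero error (Theorem~\ref{thm:upper}).

The lower bound concerns exact answers. It does not cover algorithms that branch on polynomials of much higher degree, as interior-point methods may. The upper bound counts tests and does not bound running time.

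\paragraph{Why certificates give only a linear bound.}
Consider a coin-flip process. The cost vector of a fixed policy is a linear function of the input. Once an optimal policy is named, $n$ linear tests verify it and one more decides \eqref{eq:bellman}. Every input thus has a certificate of $n+1$ tests, taken from a list of $2^{n+1}$ certificates. No argument that applies equally to certificates can prove a superlinear bound. Counting faces fails too. The feasible inputs form the sum of a subspace and the nonnegative orthant of $\R^{2n+1}$, and this cone has at most $2^{2n+1}$ nonempty faces.

\paragraph{From a path to an ordering.}
Start from costs under which all policies tie. Penalize one random action in each state, in a random order, with each penalty much smaller than the one before. We arrange that any linear test able to see the penalties involves a constant fraction of the actions. Its outcome is decided by the largest penalty among them.

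To see past the first $\ell$ penalties, the algorithm must therefore form a large set of actions that avoids all of them. When it first does so, it knows nothing about the next penalized action, which lies in that set with constant probability. Every test that sees further must omit this action. The point at which an action disappears from these tests thus reveals its place in the order. The path carries $\Omega(n\log n)$ bits about the order, although the optimal policy does not depend on the order at all.

\paragraph{The upper-bound algorithm.}
Section~\ref{sec:upper} removes suboptimal actions in decreasing order of reduced cost. If $h$ reduced costs are within a polynomial factor of the largest, then $O(h)$ random linear measurements approximate all reduced costs well enough to remove the largest ones. A measurement takes $O(\log m)$ tests for fixed $\gamma$, and each action is counted in only a constant number of rounds.

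\paragraph{Prior bounds.}
Yao and Rivest~\cite{yr} bounded the depth of a linear decision tree for a polyhedron by the logarithm of its number of faces. Mor\'avek and Pudl\'ak~\cite{mp} studied polyhedral membership in connection with linear programming. Face bounds were extended to algebraic and randomized trees in~\cite{gkv,gkms}, and Ben-Or~\cite{benor} proved a general bound in terms of connected components. These methods give at most a linear bound for systems with $O(n)$ inequalities. For discounted processes, the lower bounds of Chen and Wang~\cite{cw} are at most linear in the input size. Exponential bounds are known for particular methods under other criteria, such as Fearnley's bound for policy iteration with total reward~\cite{fearnley}. We know of no published superlinear bound for arbitrary decision trees in our setting.

For fixed $\gamma$, Ye~\cite{ye} proved that policy iteration is strongly polynomial. Scherrer's bound of $O(m)$ iterations~\cite{scherrer} gives $O(n^2)$ linear tests on a coin-flip process. Table~\ref{tab:bounds} compares these bounds with ours.

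Counting leaves through a hidden object that each leaf determines goes back to Fussenegger and Gabow~\cite{fg}. Bosagh Zadeh~\cite{zadeh} uses a hierarchy of weight bands, recovered from the output, to show that minimum spanning trees need more than $1.641m$ comparisons. Our count is of this kind, but it recovers the bands from the tests, because the output is too short to hold them. Chakrabarty, Graur, Jiang and Sidford~\cite{cgjs} hide later layers behind earlier ones in their deterministic lower bound for submodular minimization. Reading the sign of a polynomial from its leading term on widely separated inputs is also used in~\cite{gkms}.

\section{A lower bound on sparse systems}\label{sec:lower}

A \emph{random} coin-flip process has all $4n$ successors chosen independently and uniformly.

\begin{theorem}[Sparse lower bound]\label{thm:lower}
There is an absolute constant $\kappa>0$ with the following property. Fix $0<\varepsilon\le1$. With probability $1-o(1)$, a random coin-flip process on $n$ states is hard in the following sense for every $\gamma\in(0,1)$. Every randomized tree of degree at most $n^{1-\varepsilon}$ and depth at most
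\[
 \kappa\varepsilon\, n\ln n
\]
has an input on which it decides the Bellman system correctly with probability at most $1/2+e^{-\kappa n}$.
\end{theorem}

Write the Bellman system as $Mv\le x$. The rows of $M$ and the coordinates of $x$ are indexed by the $2n$ actions and by $0$. Let $e_a$ and $e_0$ be the corresponding unit vectors. Call the system \emph{$\delta$-spread} if every nonzero $\lambda$ with $\lambda^{\mathsf T}M=0$ is nonzero on more than $\delta n$ actions.

We first show that almost all systems are spread. We then attach two inputs, one feasible and one infeasible, to each ordered list of penalized actions. If a tree separates the two inputs, then its leaf and $o(n)$ further bits determine the approximate positions of $\Omega(n)$ actions in the list. A shallow tree has too few leaves to do this for more than an exponentially small fraction of the lists.

\subsection{Systems without short dependencies}

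The next lemma is the usual unique-neighbor argument for sparse parity-check matrices~\cite{ss}, adapted to rows that come in pairs.

\begin{lemma}\label{lem:spread}
There is an absolute constant $0<\delta<1/4$ such that, with probability $1-o(1)$, the Bellman system of a random coin-flip process is $\delta$-spread for every $\gamma\in(0,1)$.
\end{lemma}
\begin{proof}
Each action lists three states: its own and its two successors. Call a nonempty set $A$ of actions \emph{closed} if no state other than state~$1$ occurs exactly once among the $3|A|$ listed entries.

Let $\lambda\ne0$ satisfy $\lambda^{\mathsf T}M=0$, and let $A$ be the set of actions on which it is nonzero. This set is nonempty because row $0$ is nonzero. If a state $s\ne1$ were listed exactly once, the $s$th coordinate of $\lambda^{\mathsf T}M$ would be $\lambda_a$ or $-\gamma\lambda_a/2$ for some $a\in A$. Hence $A$ is closed. It suffices to exclude closed sets of size at most $\delta n$.

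Fix a set $A$ of $j\le n/4$ actions. Let $U$ be the set of their own states and put $u=|U|$. Exactly $2u-j$ states of $U$ contribute a single action to $A$. Let $\chi=1$ if $1\in U$, and $\chi=0$ otherwise. Draw the $2j$ successors in sequence. Call a draw \emph{old} if it lies in $U\cup\{1\}$ or repeats an earlier draw, and \emph{new} otherwise. Each draw is old with conditional probability at most $4j/n$.

If $A$ is closed, every state reached by a new draw must be drawn again. Every state of $U\setminus\{1\}$ contributing a single action must also be drawn. The number of old draws therefore exceeds the number of new draws by at least $2u-j-\chi$. As there are $2j$ draws in all, at least $j/2+u-\chi/2$ are old. Thus
\[
 \Pr[A\text{ is closed}]\le4^j(4j/n)^{j/2+u-\chi/2}.
\]
At most $3^u\binom n{u-\chi}$ sets have the given parameters, and
\[
 \binom n{u-\chi}(4j/n)^{u-\chi}\le\frac{(4j)^{u-\chi}}{(u-\chi)!}\le e^{4j}.
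\]
There are at most $2j\le2^j$ choices of $(u,\chi)$. The expected number of closed sets of size $j$ is therefore at most $(C_0j/n)^{j/2}$, where $C_0=4(24e^4)^2$. Take $\delta=1/(4C_0)$. For $j\le\delta n$ this bound is at most $2^{-j}$, and for each fixed $j$ it tends to zero. Its sum over $1\le j\le\delta n$ tends to zero as well.
\end{proof}

For the rest of the proof fix a $\delta$-spread Bellman system of a coin-flip process, and put $D=\lfloor n^{1-\varepsilon}\rfloor$.

\subsection{Witnesses and their inputs}

A \emph{witness} is a sequence $(a_1,\ldots,a_n)$ containing exactly one action of each state. Given a witness and a sign $\sigma\in\{+1,-1\}$, let $u_1,\ldots,u_{2n+1}$ be the following list of vectors:
\[
 \text{the $n$ columns of $M$},\qquad e_{a_1},\ldots,e_{a_n},\qquad \sigma e_0 .
\]
For $R>1$ define the input
\begin{equation}\label{eq:input}
 x(R)=\sum_{i=1}^{2n+1}z_iu_i,\qquad z_i=R^{(D+1)^{2n+1-i}} .
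\end{equation}
The first $n$ terms add a potential to the states, which does not affect the optimal policy~\cite{nhr}. The next $n$ terms are the penalties.

\begin{lemma}\label{lem:inputs}
The vectors $u_1,\ldots,u_{2n+1}$ form a basis. The system $Mv\le x(R)$ is feasible if and only if $\sigma=+1$.
\end{lemma}
\begin{proof}
The actions outside the witness form a policy. If $P$ is its transition matrix, their rows of $M$ form $I-\gamma P$. This matrix has the nonnegative inverse $\sum_{t\ge0}\gamma^tP^t$. The listed unit vectors span all the other coordinates, so the list is a basis.

Put $y=(z_1,\ldots,z_n)$. If $\sigma=+1$, then $v=y$ is a solution. For either sign, a solution $v$ satisfies $(I-\gamma P)(v-y)\le0$ and hence $v\le y$. If $\sigma=-1$, row $0$ requires $v_1\ge y_1+z_{2n+1}$, which is impossible.
\end{proof}

\subsection{The outcome of one test}

For a nonzero polynomial $f$ and a vector $u$, let $\Lambda_uf$ be the last nonzero member of the sequence $f,\partial_uf,\partial_u^2f,\ldots$ of directional derivatives. Then $\partial_u\Lambda_uf=0$. Derivatives commute, so $\partial_wf=0$ implies $\partial_w\Lambda_uf=0$. Moreover, either $\Lambda_uf=f$ or the degree drops.

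Given a test $f$ and a witness, define
\[
 f^{(0)}=\Lambda_{u_n}\cdots\Lambda_{u_1}f,\qquad
 f^{(\ell)}=\Lambda_{e_{a_\ell}}f^{(\ell-1)}\quad(1\le\ell\le n).
\]
The polynomial $f^{(\ell)}$ depends only on $f$ and $a_1,\ldots,a_\ell$. If it is constant, so are all later polynomials in the sequence.

\begin{lemma}\label{lem:test}
Let $f\ne0$ have degree at most $D$, and let $0\le\ell\le n$.
\begin{enumerate}
\item[(a)] The sign of $f(x(R))$ is the same for all sufficiently large $R$. If $f^{(\ell)}$ is constant, this sign is the sign of $f^{(\ell)}$.
\item[(b)] If $f^{(\ell)}$ is not constant, it involves the variables of more than $\delta n$ actions. None of these actions is among $a_1,\ldots,a_\ell$.
\item[(c)] As the witness varies, $f^{(\ell)}$ ranges over at most $(2n+1)^D$ polynomials.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the $u_i$ form a basis, $F(z)=f(\sum_iz_iu_i)$ is a nonzero polynomial of degree at most $D$. The substitution \eqref{eq:input} sends its monomials to distinct powers of $R$, in lexicographic order. For large $R$ its sign is therefore that of its lexicographically leading coefficient. In the coordinates $z$, the operation $\Lambda_{u_i}$ extracts the leading coefficient in $z_i$ and multiplies it by a factorial. Hence $\Lambda_{u_{2n+1}}\cdots\Lambda_{u_1}f$ is a positive multiple of the lexicographically leading coefficient. These operations leave constants unchanged, which proves (a).

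The derivative of $f^{(\ell)}$ along every column of $M$ vanishes. Its gradient $\lambda$ at any point thus satisfies $\lambda^{\mathsf T}M=0$. If $f^{(\ell)}$ is not constant, the gradient is nonzero somewhere, and there it is nonzero on more than $\delta n$ actions. The derivatives along $e_{a_1},\ldots,e_{a_\ell}$ vanish identically. This proves (b).

The polynomial $f^{(0)}$ does not depend on the witness, and at most $D$ of the subsequent operations change the polynomial. The ordered list of the actions at which a change occurs determines $f^{(\ell)}$. There are at most $(2n+1)^D$ such lists, proving (c).
\end{proof}

\subsection{Recovering the bands from a path}

Fix a deterministic tree of degree at most $D$ and depth at most $T$. By Lemma~\ref{lem:test}(a), a witness and a sign determine a path that $x(R)$ follows for all sufficiently large $R$. All paths below are these limiting paths.

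Call a witness \emph{deep} if its path contains a test $f$ for which $f^{(n)}$ is not constant. Until the first such test, the path does not depend on $\sigma$. Thus deepness does not depend on $\sigma$ either. If a witness is not deep, both signs lead to the same leaf, and by Lemma~\ref{lem:inputs} the tree errs on one of them. We will show that a uniformly random witness is rarely deep. From now on we follow the path for $\sigma=+1$.

\paragraph{The bands.}
Put
\[
 B=\lceil n^{1-\varepsilon/2}\rceil,\qquad
 L=\lfloor\delta n/(4B)\rfloor,\qquad k=LB,\qquad q=\lceil\delta k/8\rceil .
\]
Then $L=\Theta(n^{\varepsilon/2})$, $k\le\delta n/4$ and $k=(1-o(1))\delta n/4$. For $0\le j<L$, band $j$ consists of the positions $jB+1,\ldots,(j+1)B$ of the witness.

Consider the first test $f$ on the path for which $f^{(jB)}$ is not constant. Let $S_j$ be the set of actions whose variables occur in $f^{(jB)}$. If there is no such test, let $S_j$ be the set of all actions. In both cases $|S_j|>\delta n$.

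The set $S_j$ is determined by $a_1,\ldots,a_{jB}$. Indeed, given these actions we can walk down from the root and compute $f^{(jB)}$ at each node. While it is constant, Lemma~\ref{lem:test}(a) tells us which branch to take. The walk ends at the required test or at a leaf.

\paragraph{The labels.}
A \emph{labelling} gives each action either a label in $\{0,\ldots,L-1\}$ or no label. It \emph{matches} a witness at position $\ell\le k$ if the label of $a_\ell$ is the band containing $\ell$. The \emph{recovered labelling} of a witness gives an action $a$ the largest $j$ with $a\in S_j$, if there is one.

\begin{lemma}\label{lem:recover}
The deep witnesses have at most $3^T\bigl(T(2n+1)^D\bigr)^L$ distinct recovered labellings. The probability that a random witness is deep and matches its recovered labelling at fewer than $q$ positions is at most $e^{-\delta k/32}$.
\end{lemma}
\begin{proof}
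For a deep witness, the test defining $S_j$ exists for every $j$. There are at most $3^T$ leaves. Given the leaf, there are at most $T$ choices for each of these $L$ tests. Given a test, Lemma~\ref{lem:test}(c) leaves at most $(2n+1)^D$ choices for $S_j$. This proves the first statement.

Call a position $\ell$ in band $j$ a \emph{hit} if $a_\ell\in S_j$. Condition on $a_1,\ldots,a_{\ell-1}$, which fixes $S_j$. The action $a_\ell$ is then uniform among the actions of the states not yet used. At most $2k\le\delta n/2$ actions are unavailable, so the conditional probability of a hit is at least
\[
 \frac{\delta n-\delta n/2}{2n}=\frac\delta4 .
\]
This estimate does not condition on deepness. The number of hits stochastically dominates a binomial variable with parameters $k$ and $\delta/4$. By the Chernoff bound, it is less than $\delta k/8$ with probability at most $e^{-\delta k/32}$.

Finally, let the witness be deep and let $\ell$ be a hit in band $j$. For every $j'>j$ we have $\ell\le j'B$, so Lemma~\ref{lem:test}(b) gives $a_\ell\notin S_{j'}$. The recovered label of $a_\ell$ is therefore $j$. Every hit of a deep witness is a match.
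\end{proof}

\subsection{Counting the witnesses of one labelling}

\begin{lemma}\label{lem:count}
A fixed labelling matches a random witness at $q$ or more positions with probability at most $(2eB/q)^q$.
\end{lemma}
\begin{proof}
Let $n_j$ be the number of actions with label $j$, and put $p_\ell=n_j/n$ for each position $\ell$ in band $j$. At least $n$ actions are available at every position $\ell\le k$. Given the preceding actions, a match at $\ell$ thus has probability at most $p_\ell$. Since $\sum_\ell p_\ell=B\sum_jn_j/n\le2B$, the probability of at least $q$ matches is at most
\[
 \sum_{\substack{I\subseteq\{1,\ldots,k\}\\|I|=q}}\ \prod_{\ell\in I}p_\ell
 \le\frac{(2B)^q}{q!}\le\Bigl(\frac{2eB}q\Bigr)^q .\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{thm:lower}. Lemmas~\ref{lem:recover} and~\ref{lem:count} give
\[
 \Pr[\text{deep}]\le e^{-\delta k/32}
   +3^T\bigl(T(2n+1)^D\bigr)^L\Bigl(\frac{2eB}q\Bigr)^q .
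\]
Take $\kappa=\delta^2/200$ and $T=\lfloor\kappa\varepsilon n\ln n\rfloor$. The first term is $\exp(-(1-o(1))\delta^2n/128)$. In the second term, the middle factor is $\exp(O(n^{1-\varepsilon/2}\ln n))=e^{o(n)}$. Also $q=(1+o(1))\delta^2n/32$ and $2eB/q=O(n^{-\varepsilon/2})$. The second term is therefore at most
\[
 \exp\Bigl(\Bigl(\frac{\ln3}{200}-\frac1{64}+o(1)\Bigr)\delta^2\varepsilon\,n\ln n\Bigr),
\]
and the constant in this exponent is negative. Hence $\Pr[\text{deep}]\le e^{-\kappa n}$ once $n$ exceeds a threshold depending only on $\varepsilon$.

Choose the witness and the sign uniformly and independently. For each deterministic tree, the probability of a correct answer on $x(R)$ is at most $\frac12+\frac12e^{-\kappa n}$ for all sufficiently large $R$. For a randomized tree, dominated convergence shows that the success probability tends to a limit no larger than this as $R\to\infty$. It is thus at most $\frac12+e^{-\kappa n}$ for some finite $R$, and hence for some single input. Together with Lemma~\ref{lem:spread}, this proves the theorem.\hfill$\square$

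\begin{corollary}\label{cor:lp}
Fix $0<\varepsilon\le1$. The following lower bounds hold for the worst-case expected number of tests of randomized algorithms with error at most $1/3$.
\begin{enumerate}
\item[(a)] For almost every coin-flip process on $n$ states and every $\gamma\in(0,1)$, finding an optimal policy with tests of degree at most $n^{1-\varepsilon}$ requires $\Omega(n\log n)$ tests.
\item[(b)] For every sufficiently large $N$ there is an integer matrix $M$ with at most $N$ nonzero entries, at most three per row and each of absolute value at most four, for which deciding $Mv\le x$ with tests of degree at most $N^{1-\varepsilon}$ requires $\Omega(N\log N)$ tests.
\end{enumerate}
\end{corollary}
\begin{proof}
Stop an algorithm after ten times its worst-case expected number of tests. By Markov's inequality it still succeeds with probability at least $2/3-1/10$, which exceeds $1/2+e^{-\kappa n}$ for large $n$. Given an optimal policy, one linear test decides the Bellman system. This proves (a).

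For (b), take $n=\lfloor(N-1)/6\rfloor$ and $\gamma=1/2$, and multiply the action rows by four. Their left sides become $4v_s-v_{s'}-v_{s''}$, where $s',s''$ are the successors. Rescaling the inputs does not change the degree of a test. Since $N^{1-\varepsilon}\le n^{1-\varepsilon/2}$ for large $N$, Theorem~\ref{thm:lower} applies with $\varepsilon/2$.
\end{proof}

\section{An upper bound for general processes}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every discounted process with $m\ge2$ actions, a zero-error randomized algorithm finds an optimal policy and decides the Bellman system with
\[
 O\Bigl(m\log\frac m{1-\gamma}\Bigr)
\]
linear tests in expectation on every input.
\end{theorem}

The algorithm repeatedly uses an approximate solution to discard actions that cannot be optimal. This is the action elimination of MacQueen~\cite{macqueen}, and the same principle underlies Tardos's method for linear programs~\cite{tardos}. We obtain the approximations by sparse recovery from Gaussian measurements, in the manner of~\cite{ct,donoho}. The estimates needed are proved below.

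\subsection{Reduced costs}

Let $Q$ be a set containing at least one action of each state, and let $M_Q$ consist of its rows in \eqref{eq:bellman}. For costs $z\in\R^Q$, write $v^Q(z)$ for the optimal cost vector when only actions in $Q$ are allowed. The \emph{reduced costs} are
\[
 \rho^Q(z)=z-M_Qv^Q(z).
\]
They are nonnegative and vanish on at least one action of each state. Multiplying $z$ by a positive scalar multiplies them by the same scalar.

The Bellman equation gives $v^Q(z+M_Qy)=v^Q(z)+y$, so adding a vector in the column space of $M_Q$ leaves $\rho^Q$ unchanged. It also gives $\|v^Q(z)-v^Q(z')\|_\infty\le\|z-z'\|_\infty/(1-\gamma)$. Hence $\rho^Q$ is Lipschitz in the maximum norm with constant $H=2/(1-\gamma)$. Let $\Pi$ be the projection onto the orthogonal complement of the column space of $M_Q$. The vectors $z'$ and $z-\Pi(z-z')$ have the same reduced costs, and therefore
\begin{equation}\label{eq:lip}
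 \|\rho^Q(z)-\rho^Q(z')\|_\infty\le H\,\|\Pi(z-z')\|_2 .
\end{equation}

Let $\rho$ be the vector of reduced costs of the input in the full process. The algorithm starts with $Q$ equal to the set of all actions and aims to retain every action with $\rho_a=0$. As long as it does so, $v^*$ solves the Bellman equation restricted to $Q$, so $\rho^Q(c)=\rho$. Here and below, $c$ and $\rho$ are restricted to $Q$. Put $\mu=\max_{a\in Q}\rho_a$. Applying \eqref{eq:lip} with $z'=0$ and using $\Pi c=\Pi\rho$, we obtain
\begin{equation}\label{eq:scale}
 \mu/H\le\|\Pi c\|_2\le\sqrt m\,\mu .
\end{equation}

\subsection{One elimination round}

Set $K=100m\lceil H\rceil$. Let $Z_h$ be the set of vectors in $\R^Q$ with at most $h$ nonzero coordinates, each an integer multiple of $K^{-9}$ in $[0,K^2]$. Then
\[
 |Z_h|\le\bigl(m(K^{11}+1)\bigr)^h\le K^{12h}.
\]
A round draws independent standard Gaussian vectors $g_0,g_1,\ldots$ in the range of $\Pi$ and proceeds as follows.

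\begin{enumerate}
\item Test the sign of $\ip{g_0}c$. If it is zero, stop and propose any policy within $Q$. Otherwise $t=|\ip{g_0}c|$ is now a known linear form in $c$. Write $w=c/t$.
\item For $h=1,2,\ldots$, measure thirteen more of the numbers $\ip{g_i}w$, so that those with $1\le i\le13h$ have been measured. A measurement is a binary search comparing $\ip{g_i}c$ with multiples of $t$. It takes $O(\log K)$ linear tests, and it returns $\beta_i$ with $|\beta_i-\ip{g_i}w|\le K^{-7}$ provided that $|\ip{g_i}w|\le K^2$. End this step as soon as some $z\in Z_h$ satisfies
\[
 |\beta_i-\ip{g_i}z|\le2K^{-7}\qquad(1\le i\le13h).
\]
\item Choose such a $z$ and remove from $Q$ every action with $\rho^Q(z)_a>K^{-4}$.
\end{enumerate}

Searching $Z_h$ and computing $\rho^Q(z)$ require no tests on the input. Every state keeps at least one action. By \eqref{eq:scale}, with probability one the first step stops exactly when $\mu=0$. In that case every policy within $Q$ is optimal.

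\begin{lemma}\label{lem:round}
Suppose that $Q$ contains every action with $\rho_a=0$ and that $\mu>0$. Let $h^*$ be the number of actions $a\in Q$ with $\rho_a\ge K^{-11}\mu$. With probability at least $1-5/K$, the round uses $O(h^*\log K)$ tests, retains every action with $\rho_a=0$, and removes every action with $\rho_a>\mu/K$.
\end{lemma}
\begin{proof}
For a fixed vector $y$, the variable $\ip{g_i}y$ is distributed as $\|\Pi y\|_2\,G$ with $G$ standard normal. We use the bounds $\Pr[|G|\le r]\le r$ and $\Pr[|G|>r]\le r^{-2}$.

Except with probability $2/K$, the ratio $t/\|\Pi c\|_2$ lies in $[K^{-1},K]$. Condition on a value of $g_0$ for which this holds. Then $w$ is fixed, and \eqref{eq:scale} gives
\[
 \|\Pi w\|_2\le K,\qquad K^{-2}\le\mu/t\le K^2 .
\]
Round each coordinate of $\rho/t$ down to a multiple of $K^{-9}$, and call the result $z^*$. A nonzero coordinate of $z^*$ requires $\rho_a\ge K^{-9}t\ge K^{-11}\mu$. Thus $z^*\in Z_{h^*}$. Since $\Pi w=\Pi\rho/t$, we also have $\|\Pi(w-z^*)\|_2\le\sqrt m\,K^{-9}\le K^{-8}$.

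Except with probability $26m/K^2\le1/K$, every $1\le i\le13m$ satisfies
\[
 |\ip{g_i}w|\le K^2,\qquad|\ip{g_i}{w-z^*}|\le K^{-7}.
\]
In that event these measurements are accurate and $z^*$ meets the acceptance condition. The second step then ends with $h\le h^*$, which gives the stated cost.

Call a vector $z$ \emph{far} if $\|\Pi(w-z)\|_2>K^{-5}$. With accurate measurements, accepting $z$ at stage $h$ requires $|\ip{g_i}{w-z}|\le3K^{-7}$ for all $i\le13h$. For a fixed far vector these events are independent, and each has probability at most $3K^{-2}\le K^{-1}$. The probability that they all occur for some $h$ and some far $z\in Z_h$ is at most
\[
 \sum_{h\ge1}K^{12h}K^{-13h}\le2/K .
\]
Outside the three exceptional events, the accepted vector is not far. By \eqref{eq:lip} it satisfies $\|\rho^Q(z)-\rho/t\|_\infty\le HK^{-5}\le K^{-4}$. Every action with $\rho_a=0$ is therefore retained. Every retained action has $\rho_a\le2K^{-4}t\le2K^{-2}\mu\le\mu/K$.
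\end{proof}

\subsection{Summing over the rounds}

Call a round with $\mu>0$ \emph{successful} if the conclusions of Lemma~\ref{lem:round} hold. A successful round removes at least one action. With probability at least $1-5m/K>1/2$, all rounds succeed until $\mu=0$, and the proposed policy is optimal.

On such a run, $\mu$ falls by a factor of at least $K$ in each round. An action $a$ contributes to $h^*$ only while $\rho_a\le\mu\le K^{11}\rho_a$, and hence in at most twelve rounds. The whole run therefore takes at most $C_1m\log K$ tests, for an absolute constant $C_1$.

Abandon any run that exceeds this budget. If a run proposes a policy, its cost vector $v$ is a known linear function of $c$. Test $v_{s(a)}\le c_a+\gamma P_av$ for all $m$ original actions. These inequalities hold exactly when the policy is optimal. Start again after an abandoned run or a failed check. The expected number of runs is less than two, and the output is always correct. One further test decides the Bellman system. Since $\log K=O(\log(m/(1-\gamma)))$, Theorem~\ref{thm:upper} follows.\hfill$\square$

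\section*{Summary of comparison bounds}
Table~\ref{tab:bounds} lists the bounds for coin-flip processes with a fixed discount factor. The lower bound applies to deterministic trees as well. We have not shown that the upper bound can be attained without randomness.

\begin{table}[!htb]
\centering
\caption{Linear tests for coin-flip processes on $n$ states with fixed $\gamma$.}\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}Xl@{}}
\toprule
Year & Algorithm or method & Tests\\
\midrule
1980 & Yao--Rivest, counting faces~\cite{yr} & lower bound at most linear\\
2016 & Policy iteration, Scherrer's analysis~\cite{scherrer} & $O(n^2)$\\
\midrule
2026 & \textbf{This work, zero-error algorithm} & $\boldsymbol{O(n\log n)}$ in expectation\\
2026 & \textbf{This work, bounded-error lower bound} & $\boldsymbol{\Omega(n\log n)}$\\
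\bottomrule
\end{tabularx}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{benor} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{STOC}, 1983.
\bibitem{zadeh} R. Bosagh Zadeh. Lowerbound for minimum spanning tree. arXiv:2611.40522, 2026.
\bibitem{ct} E. J. Cand\`es and T. Tao. Near-optimal signal recovery from random projections: universal encoding strategies? \emph{IEEE Trans. Inform. Theory} 52, 2006.
\bibitem{cgjs} D. Chakrabarty, A. Graur, H. Jiang and A. Sidford. Improved lower bounds for submodular function minimization. In \emph{FOCS}, 2022.
\bibitem{cw} Y. Chen and M. Wang. Lower bound on the computational complexity of discounted Markov decision problems. arXiv:1705.07312, 2017.
\bibitem{donoho} D. L. Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory} 52, 2006.
\bibitem{fearnley} J. Fearnley. Exponential lower bounds for policy iteration. In \emph{ICALP}, 2010.
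\bibitem{fg} F. Fussenegger and H. N. Gabow. A counting approach to lower bounds for selection problems. \emph{J. ACM} 26, 1979.
\bibitem{gkms} D. Grigoriev, M. Karpinski, F. Meyer auf der Heide and R. Smolensky. A lower bound for randomized algebraic decision trees. In \emph{STOC}, 1996.
\bibitem{gkv} D. Grigoriev, M. Karpinski and N. Vorobjov. Lower bound on testing membership to a polyhedron by algebraic decision and computation trees. \emph{Discrete Comput. Geom.} 17, 1997.
\bibitem{macqueen} J. MacQueen. A test for suboptimal actions in Markovian decision problems. \emph{Oper. Res.} 15, 1967.
\bibitem{mp} J. Mor\'avek and P. Pudl\'ak. New lower bound for polyhedral membership problem with an application to linear programming. In \emph{MFCS}, 1984.
\bibitem{nhr} A. Y. Ng, D. Harada and S. Russell. Policy invariance under reward transformations: theory and application to reward shaping. In \emph{ICML}, 1999.
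\bibitem{puterman} M. L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem{scherrer} B. Scherrer. Improved and generalized upper bounds on the complexity of policy iteration. \emph{Math. Oper. Res.} 41, 2016.
\bibitem{ss} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{tardos} \'E. Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Oper. Res.} 34, 1986.
\bibitem{yr} A. C. Yao and R. L. Rivest. On the polyhedral decision problem. \emph{SIAM J. Comput.} 9, 1980.
\bibitem{ye} Y. Ye. The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate. \emph{Math. Oper. Res.} 36, 2011.
\end{thebibliography}
\end{document}
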